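\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{result}{Main Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Attractors via the Farey map]{Attractors of $(a,b)$-continued fraction
transformations via the Farey map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Katok and Ugarcovici that the reduction maps
of $(a,b)$-continued fractions have attractors with finite rectangular structure for
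all parameters outside an explicit uncountable null subset of the line $b=a+1$. The
proof represents these maps as the natural extension of the Farey map together with
one sign. For every non-exceptional parameter, all points outside countably many lines
reach the attractor in finite time. We also determine the parameters for which every
point does so. Contrary to one clause of the original theorem, they are not dense.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s:1}

Many continued fraction algorithms are rules for deciding which of the modular
transformations $T(x)=x+1$, $T^{-1}$ and $S(x)=-1/x$ to apply at a given point of
$\bar\R=\R\cup\{\infty\}$. Following a suggestion of Zagier, Katok and Ugarcovici
\cite{KU1} studied the rules given by two thresholds $(a,b)$ in
\[
\PP=\{(a,b)\in\R^2 \mid a\le 0\le b,\ b-a\ge 1,\ -ab\le 1\}:
\]
apply $T$ below $a$, $S$ on $[a,b)$, and $T^{-1}$ from $b$ on. The nearest-integer and
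the minus continued fractions arise at $(-1/2,1/2)$ and $(-1,0)$. Letting the second
coordinate of a pair choose the transformation, one obtains the \emph{reduction map}
\[
F_{a,b}(x,y)=\begin{cases}
(Tx,Ty) &\text{if } y<a,\\
(Sx,Sy) &\text{if } a\le y<b,\\
(T^{-1}x,T^{-1}y) &\text{if } y\ge b,
\end{cases}
\]
on $\bar\R^2\setminus\Delta$, where $\Delta$ is the diagonal. We count $\infty$ as
$-\infty$, so that $\bar\R=[-\infty,\infty)$.

Let $\Theta$ be the set of pairs whose coordinates lie in two different intervals among
$[-\infty,-1)$, $[-1,0)$, $[0,1)$, $[1,\infty)$. Every orbit enters $\Theta$ and stays
there, and the \emph{attractor} is\footnote{The intersection has to start from a
trapping region, as it does in \cite[(3.1)]{KU1}. Started from the whole space, it would
contain every point with $y<a$. The trapping region of \cite{KU1} is compared with ours
in Remark~\ref{compare}. We quote \cite{KU1} by the numbering of its arXiv version.}
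\[
D_{a,b}=\bigcap_{n\ge0}F_{a,b}^n(\Theta).
\]
Zagier's {\bf Reduction theory conjecture} asks for three properties.
\begin{enumerate}
\item $F_{a,b}$ is essentially bijective on $D_{a,b}$.
\item $D_{a,b}$ has \emph{finite rectangular structure}: it has two connected components
(one if $ab=0$), each bounded by a non-decreasing step-function with finitely many steps.
\item The orbit of each point $(x,y)\in\R^2$, $x\neq y$, reaches $D_{a,b}$.
\end{enumerate}
We answer all three questions in terms of the \emph{Farey map} of $[0,\infty)$,
\[
\ph(y)=\frac{y}{1-y}\ \text{ if } y<1,\qquad \ph(y)=y-1\ \text{ if } y\ge1,
\]
and the interval $J=[b,c)$, where $c=-1/a$ (and $c=+\infty$ if $a=0$).

\begin{result}
Let $\E$ be the set of pairs $(b-1,b)$, $0<b<1$, such that the $\ph$-orbit of $b$ is
infinite and contained in $[b,\frac1{1-b})$. Then $\E$ is uncountable and has
one-dimensional Lebesgue measure zero, and for every $(a,b)\in\PP\setminus\E$:
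\begin{itemize}
\item[(a)] the attractor $D_{a,b}$ has properties \textup{(1)} and \textup{(2)};
\item[(b)] property \textup{(3)} holds for all $(x,y)$ with $y$ outside a countable set
of quadratic irrationals, and in particular for almost every point;
\item[(c)] property \textup{(3)} holds for every point if and only if $J$ contains no
periodic orbit of $\ph$ other than the fixed point $0$.
\end{itemize}
\end{result}

The set $\E$ cannot be made smaller (Remark~\ref{sharp}). The main theorem of \cite{KU1}
consists of the existence of such a set, part (a), the almost-everywhere form of (b),
and one further clause: that (3) holds for \emph{every} point when $(a,b)$ belongs to an
open and dense subset of $\PP\setminus\E$. \emph{We do not prove this clause, because it
is false.} By (c), property (3) fails throughout the open triangle
\begin{equation}\label{triangle}
a>-g,\qquad b<g,\qquad b-a>1,\qquad\text{where } g=\tfrac{\sqrt5-1}{2}.
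\end{equation}
Example~\ref{golden} exhibits the offending points and locates the faulty step in
\cite{KU1}. Parts (b) and (c) are the sharp replacement. Katok and Ugarcovici had noticed
the failure at $(-1/2,1/2)$, and their later restatement \cite[Theorem~1.1]{KU2} claims
(3) only almost everywhere. That version is contained in ours.

The proof in \cite{KU1}, the only one we know of, analyzes the cycles formed by the
orbits of $a$ and $b$, solves equations for the corners of a candidate domain, checks
that its boundary segments join up, and constructs $\E$ by a recursion on blocks of
digits. We replace all of this by one observation. The map $F_{a,b}$ is the natural
extension of $\ph$ together with a sign, and the sign is overwritten whenever the
$\ph$-orbit is outside $J$. On the attractor the sign is therefore a function of the
past. The attractor is a staircase, and has finitely many steps off $\E$, essentially
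because $b-a\ge1$ makes $\ph$ injective on $J$.

Trapping regions and truncated orbits of the discontinuities are ideas of \cite{KU1}.
The Farey coding and its natural extension are classical \cite{Se,I}. Deriving other
algorithms from a fixed natural extension goes back to Kraaikamp \cite{Kr}. Closest in
spirit to our construction is the work of Dajani, Kraaikamp and Sanderson \cite{DKS},
who obtain Nakada's $\alpha$-expansions from a region defined by a hitting time of the
backward orbit. Natural extensions as fixed points of a map on sets appear in \cite{AS}.
For $b-a=1$, Carminati, Isola and Tiozzo \cite{CIT} described the exceptional parameters
by Farey words, taking the attractors from \cite{KU1}; the underlying link with Sturmian
sequences is classical \cite{BS,AG}. Our proof uses none of these results, only basic
facts about regular continued fractions.

Section~\ref{s:2} relates $F_{a,b}$ to the Farey map. Section~\ref{s:3} constructs a
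bijectivity domain and compares it with the attractor, and Section~\ref{s:4} determines
its shape under a finiteness condition. Section~\ref{s:5} treats property (3). In
Section~\ref{s:6} we verify the finiteness condition off $\E$ and finish the proof.

\section{The reduction map and the Farey map}\label{s:2}

Fix $(a,b)\in\PP$ and drop the subscripts from $F$ and $D$. M\"obius transformations act
on pairs coordinatewise, and the second coordinate of a pair is its \emph{height}. The
map $S$ exchanges $[0,\infty)$ and $[-\infty,0)$ and is increasing on each. For $y\ge0$
we have $Sy<a$ if $y<c$, and $a\le Sy<b$ otherwise. The condition $-ab\le1$ says that
$b\le c$. Since $S(y+1)=\frac{y}{1+y}-1$, the condition $b-a\ge1$ gives
\begin{equation}\label{key}
\frac{y}{1+y}\ge b\quad\Longrightarrow\quad y+1\ge c\qquad(y\ge0).
\end{equation}
The two $\ph$-preimages of $y$ are $\frac y{1+y}$ and $y+1$, so \emph{$\ph$ is injective
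on $J$}.

We recall the standard coding of $\ph$. The \emph{digit} $w_n(y)$, $n\ge0$, is $0$ if
$\ph^n(y)<1$ and $1$ otherwise. An irrational number with regular continued fraction
$[n_0;n_1,n_2,\dots]$ has digits $1^{n_0}0^{n_1}1^{n_2}\cdots$, and the orbit of a
rational number ends at $0$. The coding is an increasing bijection from $[0,\infty)$
onto the lexicographically ordered binary sequences that do not end in $111\cdots$.
The points with given first $n$ digits form a \emph{cylinder} of length $n$. This is an
interval $[r,r')$ on which $\ph^n$ is an increasing M\"obius map onto $[0,\infty)$. The
diameters of cylinders, measured on the circle $\bar\R$, tend to $0$ uniformly as
$n\to\infty$.

Let $L=STS=T^{-1}ST^{-1}$, so that $L(y)=y/(1-y)$. For $p=(x,y)$ with $y\ge0$ put
\[
\Phi p=Lp\ \text{ if } y<1,\qquad \Phi p=T^{-1}p\ \text{ if } y\ge1,
\]
and let $\Omega=[-\infty,0)\times[0,\infty)$.

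\begin{lem}\label{farey}
\textup{(i)} $\Phi$ is a bijection of $\Omega$. A point $p=(x,y)\in\Omega$ is determined
by its \emph{past heights} $y_{-1},y_{-2},\dots$, the heights of
$\Phi^{-1}p,\Phi^{-2}p,\dots$.

\textup{(ii)} If $y\ge0$ and $x\ne y$, then $\Phi^n(x,y)\in\Omega$ for all large $n$.
\end{lem}

\begin{proof}
(i) The branch $L$ maps $\Omega\cap\{y<1\}$ onto $\Omega\cap\{x\ge-1\}$, and $T^{-1}$
maps $\Omega\cap\{y\ge1\}$ onto $\Omega\cap\{x<-1\}$. Thus $\Phi^{-1}$ acts on
$-x\in(0,\infty]$ as the Farey map, with the point $1$ assigned to the left branch. The
resulting digits of $-x$ are $w_0(y_{-1}),w_0(y_{-2}),\dots$, and they determine $x$.
Also $y=\ph(y_{-1})$.

(ii) For large $n$ the point $x$ is outside the cylinder of length $n$ that contains
$y$. The M\"obius map applied by $\Phi^n$ sends this cylinder onto $[0,\infty)$, so it
sends $x$ into $[-\infty,0)$.
\end{proof}

For $p=(x,y)$ with $y\ge0$, write $p^+=p$ and $p^-=Sp$. Each point of $\bar\R^2$ equals
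$p^\eps$ for exactly one such $p$ and one sign $\eps$. Define
\begin{equation}\label{psi}
\Psi(p,\eps)=(\Phi p,\eps'),\qquad\text{where}\quad
\eps'=\begin{cases}
- &\text{if } y<b,\\
\eps &\text{if } y\in J,\\
+ &\text{if } y\ge c.
\end{cases}
\end{equation}

\begin{lem}\label{sheets}
The $F$-orbit of $p^\eps$ passes through $(\Phi p)^{\eps'}$. More precisely, if
$\eps'\ne\eps$ then $F(p^\eps)=p^{\eps'}$, and from $p^{\eps'}$ the orbit continues as
follows:
\[
\begin{array}{lll}
\eps'=+, & y\ge1: & p\mapsto \Phi p,\\
\eps'=+, & y<1: & p\mapsto T^{-1}p\mapsto ST^{-1}p\mapsto \Phi p,\\
\eps'=-, & y<1: & Sp\mapsto S\Phi p,\\
\eps'=-, & y\ge1: & Sp\mapsto TSp\mapsto STSp\mapsto S\Phi p.
\end{array}
\]
\end{lem}

\begin{proof}
The sign changes exactly when the height of $p^\eps$ is in $[a,b)$, and then $F$ applies
$S$. If $\eps'=+$, then $y\ge b$ and $F$ applies $T^{-1}$ to $p$. If moreover $y<1$,
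then $a\le b-1\le y-1<0$ and $S(y-1)\ge1>b$, so the next two steps are $S$ and $T^{-1}$.
If $\eps'=-$, then $Sy<a$ and $F$ applies $T$ to $Sp$. If moreover $y\ge1$, then
$0\le TSy<a+1\le b$ and $STSy<-1\le Sy<a$, so the next two steps are $S$ and $T$. The
end points are given by the relations $T^{-1}ST^{-1}=L$, $TS=SL$ and $TSTS=ST^{-1}$.
\end{proof}

The \emph{block} $B(p,\eps)$ is this piece of orbit, including $p^\eps$ but not the
final point $(\Phi p)^{\eps'}$. It has at most four points. The $F$-orbit of $p^\eps$ is
the concatenation of the blocks of $\Psi^k(p,\eps)$, $k\ge0$.

\section{Bijectivity domain and attractor set}\label{s:3}

The set $\Theta$ is the disjoint union of $\Omega$, $S\Omega$ and the four rectangles
\begin{align*}
Q_1&=[-\infty,-1)\times[-1,0), & Q_2&=SQ_1=[0,1)\times[1,\infty),\\
Q_3&=[1,\infty)\times[0,1), & Q_4&=SQ_3=[-1,0)\times[-\infty,-1).
\end{align*}

\begin{prop}\label{trap}
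Every orbit in $\bar\R^2\setminus\Delta$ enters $\Theta$, and $F(\Theta)\subset\Theta$.
A point of $\Theta$ reaches $\Omega\cup S\Omega$ in at most two steps.
\end{prop}

\begin{proof}
The first claim follows from Lemmas~\ref{farey}(ii) and~\ref{sheets}. Clearly
$S\Theta=\Theta$. In $\Theta$, the map $F$ can apply $T^{-1}$ only on $\Omega,Q_2,Q_3$,
and $T$ only on $S\Omega,Q_1,Q_4$. We have $T^{-1}\Omega\subset\Omega\cup Q_1$ and
$TS\Omega\subset S\Omega\cup Q_3$, while $T^{-1}Q_2$, $T^{-1}Q_3$, $TQ_1$, $TQ_4$ all lie
in $\Omega\cup S\Omega$. Finally, $F$ never applies $S$ twice in a row, since $b\le c$.
\end{proof}

For $p\in\Omega$, the points of a block $B(p,\eps)$ are among
\begin{equation}\label{six}
p,\quad Sp,\quad T^{-1}p,\quad ST^{-1}p,\quad TSp,\quad STSp,
\end{equation}
and those that occur lie in $\Omega$, $S\Omega$, $Q_1$, $Q_2$, $Q_3$, $Q_4$,
respectively. Hence \emph{any point of such a block determines $p$}.

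Let $Z$ be the set of $p\in\Omega$ all of whose past heights lie in $J$. Put
$\sigma(p)=+$ if $p\notin Z$ and the first of $y_{-1},y_{-2},\dots$ outside $J$ is
$\ge c$. Put $\sigma(p)=-$ for all other $p\in\Omega$. Then \eqref{psi} gives
\begin{equation}\label{graph}
\Psi(p,\sigma(p))=(\Phi p,\sigma(\Phi p)).
\end{equation}
At a height outside $J$ the new sign does not depend on the old one. So for
$r\in\Omega$ and either sign $\delta$,
\begin{equation}\label{forget}
\parbox{.8\textwidth}{if $(p,\eps)=\Psi^k(r,\delta)$ and one of the past heights
$y_{-1},\dots,y_{-k}$ of $p$ is outside $J$, then $\eps=\sigma(p)$.}
\end{equation}

\begin{thm}\label{bij}
The map $F$ is a bijection of the set $A=\bigcup_{p\in\Omega}B(p,\sigma(p))$, and
\[
A\subset D\subset A\cup\bigcup_{p\in Z}B(p,+).
\]
\end{thm}

\begin{proof}
The blocks that form $A$ are disjoint, since each of their points determines $p$. The
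map $F$ sends each point of a block to the next one and, by \eqref{graph}, the last
point of the block of $p$ to the first point of the block of $\Phi p$. As $\Phi$ is a
bijection of $\Omega$, $F$ is a bijection of $A$. Since $A\subset\Theta$, we get
$A\subset D$.

Let $q\in D$ and $n\ge1$. Since $q\in F^{4n+2}(\Theta)$, Proposition~\ref{trap} gives
$q=F^j(r^\delta)$ with $r\in\Omega$ and $j\ge4n$. Thus $q\in B(p,\eps)$, where
$(p,\eps)=\Psi^k(r,\delta)$ and $k\ge n$. The point $p$ is determined by $q$, so it does
not depend on $n$. If $p\notin Z$, we take $n$ large and obtain $\eps=\sigma(p)$ from
\eqref{forget}. If $p\in Z$, then either $\eps=-=\sigma(p)$ or $\eps=+$.
\end{proof}

To write $A$ out, let $X_\pm=\{p\in\Omega\mid\sigma(p)=\pm\}$ and
$Y_\pm=\Phi^{-1}X_\pm$. By \eqref{graph}, inside $\Omega$,
\begin{equation}\label{Y}
Y_+=\{y\ge c\}\cup(X_+\cap\{y\in J\}),\qquad Y_-=\{y<b\}\cup(X_-\cap\{y\in J\}).
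\end{equation}
Lemma~\ref{sheets} shows that $A=A^u\cup A^\ell$, where
\begin{equation}\label{A}
\begin{aligned}
A^u&=X_+\cup Y_+\cup T^{-1}Y_+\cup ST^{-1}(Y_+\cap\{y<1\}),\\
A^\ell&=SX_-\cup SY_-\cup TSY_-\cup STS(Y_-\cap\{y\ge1\}).
\end{aligned}
\end{equation}
(The points of $T^{-1}Y_+$ and $TSY_-$ that begin a new block are already in $X_+$ and
$SX_-$.) Note that $A^u\subset\{x<y\}$ and $A^\ell\subset\{x>y\}$.

\begin{rem}\label{compare}
Let $\Theta_{a,b}$ be the trapping region of \cite[Section~3]{KU1}. Its rectangles lie
in $\overline\Theta$. They contain $A$, as one reads off from \eqref{Y}, \eqref{A} and
$X_\pm=\Phi Y_\pm$. A point of $\overline\Theta$ with irrational coordinates belongs to
$\Theta$, and $F$ preserves rationality and irrationality of each coordinate. Therefore
$\bigcap_nF^n(\Theta_{a,b})$ contains $A$, and its points with irrational coordinates
belong to $D$. So the two trapping regions define the same attractor up to a null set,
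and our conclusions about property (3) hold for either one.
\end{rem}

\section{Finite rectangular structure under a finiteness condition}\label{s:4}

\begin{defn}
Follow the $\ph$-orbit of $\ph(b)$ up to and including its first point outside $J$, or
forever if there is no such point. Do the same for $\ph(c)$ if $c<\infty$. Let $V$ be
the set of points met. The \emph{finiteness condition} holds if $V$ is finite.
\end{defn}

Call a set $E\subset\bar\R^2$ \emph{upper} if with each point $(x,y)$ it contains all
$(x',y')$ with $x'\le x$ and $y'\ge y$. Reversing both inequalities defines \emph{lower}
sets. Requiring this only for $(x',y')$ in a given rectangle defines the same notions
\emph{relative} to that rectangle.

\begin{lem}\label{stair}
There is a non-decreasing function $\xi:[0,\infty)\to[-\infty,0]$ such that
\begin{itemize}
\item[(i)] $X_+=\{(x,y)\in\Omega\mid x<\xi(y)\}$;
\item[(ii)] $\xi(s)=\xi(t)$ whenever $s<t$ and $(s,t]\cap V=\emptyset$;
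\item[(iii)] $x=\xi(y)$ for every $(x,y)\in Z$.
\end{itemize}
\end{lem}

\begin{proof}
For $E\subset\Omega$ let $R(E)=(\Omega\cap\{y\ge c\})\cup(E\cap\{y\in J\})$ and
$G(E)=\Phi(R(E))$. By the definitions of $\sigma$ and $Z$,
\[
X_+=\bigcup_{n\ge0}G^n(\emptyset),\qquad X_+\cup Z=\bigcap_{n\ge0}G^n(\Omega).
\]

(i) Suppose that $E$ is upper. Then so is $R(E)$. The part of $G(E)$ in $\{x<-1\}$ is
$T^{-1}(R(E)\cap\{y\ge1\})$, which is upper. The remaining part is
$L(R(E)\cap\{y<1\})$, which is upper relative to $[-1,0)\times[0,\infty)$. If this second
part has a point of height $y$, then $\frac y{1+y}\ge b$. By \eqref{key} we have
$y+1\ge c$, so the first part contains the whole ray $[-\infty,-1)\times\{y\}$. Hence
$G(E)$ is upper. It follows that $X_+$ and $X_+\cup Z$ are upper. The horizontal
sections of each $G^n(\emptyset)$ are finite unions of intervals open on the right, so a
section of $X_+$ has the form $[-\infty,\xi(y))$.

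(ii) Say that $E$ \emph{has levels in} $W$ if its sections at heights $s<t$ coincide
whenever $(s,t]\cap W=\emptyset$. If $E$ has levels in $V$, then $R(E)$ has levels in
$W=\{b,c\}\cup(V\cap J)$. The section of $G(E)$ at height $y$ is determined by the
sections of $R(E)$ at the two $\ph$-preimages of $y$, which are continuous increasing
functions of $y$. So $G(E)$ has levels in $\ph(W\cap\R)\subset V$. By induction all the
sets $G^n(\emptyset)$ have levels in $V$, and so does their union.

(iii) Since $\ph$ is injective on $J$, the height of a point of $Z$ determines all its
past heights. By Lemma~\ref{farey}(i), $Z$ has at most one point of each height. As
$X_+\cup Z$ is upper and $X_+\cap Z=\emptyset$, that point is the right end of the
section of $X_+$.
\end{proof}

\begin{thm}\label{frs}
Suppose that the finiteness condition holds. Then $A$ has finite rectangular structure,
and $D\setminus A$ is contained in finitely many vertical segments. It lies in the
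boundary of $A$ if $a\ne0$, and in the line $x=\infty$ if $a=0$. In particular, $D$ has
properties \textup{(1)} and \textup{(2)}.
\end{thm}

\begin{proof}
By Lemma~\ref{stair}, $X_+$ is a finite union of rectangles. By \eqref{Y} and \eqref{A},
so are $A^u$ and $A^\ell$.

The sets $X_+$, $Y_+$ and $T^{-1}Y_+$ are upper. The fourth set in $A^u$ is upper
relative to $Q_2$. By Lemma~\ref{sheets} its heights are $S$-images of heights in
$[a,0)$, so they are $\ge c$, and at such heights $Y_+$ contains the whole ray
$[-\infty,0)$. Hence $A^u$ is upper. In the same way, $SX_-$, $SY_-$ and $TSY_-$ are
lower, and the fourth set in $A^\ell$ is lower relative to $Q_4$. Its heights are
$S$-images of heights in $[0,b)$, and there $SY_-$ contains the whole ray $[0,\infty)$.
Hence $A^\ell$ is lower.

An upper or lower set that is a finite union of rectangles is connected and is bounded
by a non-decreasing step-function with finitely many steps. The sets $A^u$ and $A^\ell$
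lie on opposite sides of the diagonal. By \eqref{Y}, $A^u\ne\emptyset$ if $a\ne0$, and
$A^\ell\ne\emptyset$ if $b\ne0$. If $a=0$, then $X_+=\emptyset$ and $A^u=\emptyset$. If
$b=0$, then $X_+\cup Z=\Omega$, so Lemma~\ref{stair}(iii) forces $X_+=\Omega$ and
$A^\ell=\emptyset$.

By Theorem~\ref{bij}, it remains to examine $B(p,+)$ for $p=(x,y)\in Z$. Here $x=\xi(y)$
takes finitely many values, so by \eqref{six} these blocks lie in finitely many vertical
segments. Let $a\ne0$. Then $x>-\infty$, since otherwise the past heights $y+n$ would
leave $J$. So $B(p,+)$ is the limit of the blocks $B((x',y),+)\subset A$ as
$x'\uparrow x$. Now let $a=0$. Then $b\ge1$, so all past heights of $p$ are $\ge1$ and
$x=-\infty$. Moreover $B(p,+)\subset\{p\}\cup B(p,-)\subset\{p\}\cup A$.
\end{proof}

When $J$ has $1$ in its interior, $\xi$ satisfies a simple recursion.

\begin{lem}\label{rec}
Suppose that $b<1<c$. Then $b>0$, $c<\infty$ and $\ph(c)\le\ph(b)$, with equality
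exactly when $b-a=1$. Moreover,
\begin{equation}\label{recursion}
\xi(y)=\begin{cases}
\xi(y+1)-1 &\text{if } y<\ph(c),\\
-1 &\text{if } \ph(c)\le y<\ph(b),\\
L\,\xi(L^{-1}y) &\text{if } y\ge\ph(b).
\end{cases}
\end{equation}
In particular, $\Phi$ maps the graph of $\xi$ over $J$ into the graph of $\xi$, and
$-\infty<\xi\le\sup\xi<0$.
\end{lem}

\begin{proof}
We have $-1<a\le b-1<0$, so $b>0$ and $c\le\frac1{1-b}$. Since $\ph(c)=c-1$ and
$\ph(b)=\frac1{1-b}-1$, the first claims follow. Formula \eqref{recursion} is the
equation $X_+=\Phi Y_+$ at height $y$, with $Y_+$ given by \eqref{Y}. It shows that
$\xi\ge-1$ on $[\ph(c),\infty)$, and hence that $\xi>-\infty$ everywhere. It also shows
that $\xi\le-1$ on $[0,\ph(b))$. If $1/n\le\ph(b)$, then $L^{-n}y<\ph(b)$ for all
$y\ge0$, and so $\xi\le L^n(-1)=-1/(n+1)$.
\end{proof}

\section{Reduction in finitely many steps}\label{s:5}

Let
\[
K=\{y\ge0\mid \ph^n(y)\in J\text{ for all }n\ge0\}.
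\]
If $b\ge1$ or $c\le1$, then all digits of a point of $K$ are equal, so $K\subset\{0\}$.

\begin{thm}\label{reduction}
\textup{(i)} If $y\in\R$ is not $SL(2,\Z)$-equivalent to a point of $K\setminus\{0\}$,
then for every $x\ne y$ the orbit of $(x,y)$ enters $A$.

\textup{(ii)} Suppose that the finiteness condition holds and $y\in K\setminus\{0\}$.
Then $\xi(y)<0$, and for $\xi(y)<x<0$ the orbit of $(x,y)$ never meets the closure
$\overline A$, which contains $D$.
\end{thm}

\begin{proof}
(i) Write $(x,y)=p^\eps$. By Lemma~\ref{farey}(ii), $\Phi^np\in\Omega$ for large $n$. If
$b>0$, then $0\notin K$, so the heights of the points $\Phi^np$ are outside $J$
infinitely often. By \eqref{forget} the sign eventually agrees with $\sigma$, and the
orbit is in $A$. If $b=0$, then $c\le1$, $\sigma\equiv+$, and a sign $+$ never changes.
If $\eps=-$, the height of $p$ is positive because $y\ne\infty$. Its $\ph$-orbit then
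reaches $[1,\infty)$, where the sign becomes $+$.

(ii) Here $b<1<c$, so $\xi<0$ by Lemma~\ref{rec} and $D\subset\overline A$ by
Theorem~\ref{frs}. Let $p_k=(x_k,y_k)=\Phi^k(x,y)$. All the $y_k$ lie in $J$, so the
orbit of $(x,y)$ consists of the blocks $B(p_k,+)$, and Lemma~\ref{rec} gives
$\xi(y_k)<x_k<0$ for all $k$. By Lemma~\ref{stair}, $\xi\le\xi(y_k)$ near $y_k$. Also
$Y_+\subset X_+$ below height $c$. So some neighborhood of $p_k$ misses $X_+\cup Y_+$.
The block $B(p_k,+)$ consists of $p_k$ and, if $y_k<1$, of $T^{-1}p_k$ and
$ST^{-1}p_k$. These are interior points of $\Omega$, $Q_1$ and $Q_2$, where $A$
coincides with $X_+\cup Y_+$, $T^{-1}Y_+$ and $ST^{-1}(Y_+\cap\{y<1\})$. Hence none of
them is in $\overline A$.
\end{proof}

\begin{example}\label{golden}
The map $\ph$ exchanges $g$ and $1/g=g+1$. Both points lie in $J$ for all $(a,b)$ in
the triangle \eqref{triangle}, which is non-empty since $2g>1$. The finiteness condition
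holds there by Theorem~\ref{finite} below. At height $1/g$,
\[
F^4(x,1/g)=\Bigl(\frac{x-1}{2-x},\,1/g\Bigr).
\]
By \eqref{recursion}, $\xi(1/g)$ is the negative fixed point $-g$ of this M\"obius map.
So no point $(x,1/g)$ with $-g<x<0$ ever reaches the attractor. By
Remark~\ref{compare}, for irrational $x$ this is also true of the attractor as defined
in \cite{KU1}.

The conclusion can be checked against the construction in \cite{KU1}. Take
$(a,b)=(-3/5,3/5)$. The two orbits of $b$,
\[
\tfrac35,\ -\tfrac53,\ -\tfrac23,\ \tfrac13,\ -3,\ -2
\qquad\text{and}\qquad
\tfrac35,\ -\tfrac25,\ \tfrac52,\ \tfrac32,\ \tfrac12,\ -2,
\]
have equal products $TST^2S=ST^{-2}ST^{-1}$. Thus $b$, and by symmetry $a$, has the
strong cycle property of \cite{KU1}. The corner equations of \cite[Lemma~5.6]{KU1} read
$Sx_a=T^{-1}ST^{-1}x_b$ and $Sx_b=TSTx_a$, with solution $x_a=-x_b=1/g$. They give the
boundary segment $\{-g\}\times[3/2,5/3]$, with the attractor on its left. This segment
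contains the periodic point $(-g,1/g)$, so it is never mapped into the interior. This
contradicts \cite[Corollary~5.12]{KU1}, from which the every-point statement
\cite[Theorem~7.1]{KU1} is deduced.
\end{example}

\begin{rem}
Orbits that do not enter $A$ still approach it. Indeed, let $b<1<c$ and
$p=(x,y)\in\Omega$, and let $\eps$ be either sign. By Lemma~\ref{rec} there is a point
$r=(x',y)\in\Omega$ with $\sigma(r)=\eps$. The orbits of $p^\eps$ and $r^\eps\in A$ are
moved by the same transformations. The points $\Phi^kp$ and $\Phi^kr$ share their height
and their first $k$ past heights, so their distance in the torus $\bar\R^2$ tends to $0$.
\end{rem}

\section{The exceptional parameters}\label{s:6}

The counting step in the next proof is the familiar reason why a one-sided subshift on
which the shift is injective is finite.

\begin{thm}\label{finite}
If $(a,b)\in\PP\setminus\E$, then $K$ is a finite union of periodic orbits of $\ph$, and
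the finiteness condition holds.
\end{thm}

\begin{proof}
It suffices to show that $K$ is finite. Then $\ph$, being injective on $J$, permutes
$K$. The orbits of $\ph(b)$ and $\ph(c)$ either leave $J$ or lie in $K$, so $V$ is
finite.

We may assume that $b<1<c$. Put $u=\ph(c)\le v=\ph(b)$. Then
\[
\ph(K\cap[1,\infty))\subset K\cap[0,u),\qquad \ph(K\cap[0,1))\subset K\cap[v,\infty).
\]
We claim that some interval $I$ of positive length lies between these two images and
meets neither of them.
\begin{itemize}
\item If $u<v$, that is, if $b-a>1$, take $I=[u,v)$.
\item Suppose that $u=v\notin K$, say $\ph^n(v)\notin J$. The map $\ph^n$ is continuous
and increasing on a right neighborhood of $v$, and $J$ is closed on the left. So
$I=[v,v+\delta)$ misses $K$ for small $\delta>0$.
\item Suppose that $u=v\in K$. Then $b\in K$, and its orbit is finite because
$(a,b)\notin\E$. By injectivity, $\ph^n(v)=b$ for some $n$. The orbit avoids $1$, since
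$\ph(1)=0\notin J$. So $\ph^n$ is continuous and increasing near $v$, and for small
$\delta>0$ it maps $I=(v-\delta,v)$ below $b$. Hence $I$ misses $K$.
\end{itemize}
Choose a cylinder contained in $I$, and let $N$ be its length. If two points of $K$
differ in the digit $w_0$, their images lie on opposite sides of this cylinder and
therefore differ in one of their first $N$ digits. Thus, for points of $K$, the digits
$w_{n+1},\dots,w_{n+N}$ determine $w_n$, and so all the earlier digits. At most $2^N$
cylinders of any given length meet $K$, whence $K$ has at most $2^N$ points.
\end{proof}

\begin{thm}\label{exc}
The set $\E$ has one-dimensional Lebesgue measure zero. For each irrational
$\theta\in(0,1)$ it contains the pair $(b_\theta-1,b_\theta)$, where $b_\theta$ has the
digits
\[
w_n=\lfloor(n+1)\theta\rfloor-\lfloor n\theta\rfloor,\qquad n\ge0.
\]
These pairs are distinct, so $\E$ is uncountable.
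\end{thm}

\begin{proof}
Let $(b-1,b)\in\E$. The orbit of $b$ is infinite, so $b$ is irrational, and it stays in
a compact subset of $(0,\infty)$. A run of $n$ ones starts at a point $\ge n$, and a run
of $n$ zeros at a point $<1/n$. So $b$ has bounded partial quotients. The numbers with
bounded partial quotients form a null set \cite[Theorem~196]{HW}.

For $t\in[0,1)$ let $w^t$ be the binary sequence whose first $n$ terms have the sum
$\lfloor n\theta+t\rfloor$. The digits of $b_\theta$ are $w^0=0\mathbf u$ for some
sequence $\mathbf u$. The $k$-th shift of $w^0$ is $w^t$, where $t$ is the fractional
part of $k\theta$. For $n\ge1$,
\[
\lfloor n\theta\rfloor\le\lfloor n\theta+t\rfloor\le\lfloor n\theta\rfloor+1,
\]
and the outer terms are the partial sums of $0\mathbf u$ and $1\mathbf u$. Hence every
shift of $w^0$ lies between $0\mathbf u$ and $1\mathbf u$ in the lexicographic order.
The sequence $1\mathbf u$ codes $1+\ph(b_\theta)=1/(1-b_\theta)$. The frequency of ones
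in $w^0$ is $\theta$. Therefore $b_\theta$ determines $\theta$, and $w^0$ is not
eventually periodic. In particular, the orbit of $b_\theta$ is infinite and no shift of
$w^0$ equals $1\mathbf u$. So $(b_\theta-1,b_\theta)\in\E$.
\end{proof}

\begin{proof}[Proof of the Main Result]
The assertions about $\E$ are Theorem~\ref{exc}. Let $(a,b)\in\PP\setminus\E$. Part (a)
follows from Theorems~\ref{bij}, \ref{frs} and~\ref{finite}. By Theorem~\ref{finite},
$K\setminus\{0\}$ is finite and is the union of the periodic orbits in $J$ other than
$\{0\}$. Its points have periodic digits and are irrational, so they are quadratic
irrationals. Parts (b) and (c) now follow from Theorem~\ref{reduction}.
\end{proof}

For example, the full Reduction theory conjecture holds whenever $a\le-1$ or $b\ge1$. It
also holds for Zagier's example $(-4/5,2/5)$, where $J=[2/5,5/4)$ and $\ph$ maps
$[1,5/4)$ out of $J$. In $\PP\setminus\E$ it fails exactly on the union of the triangles
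$\{b\le\min O,\ a>-1/\max O\}$, where $O$ runs over the periodic orbits of $\ph$ other
than $\{0\}$.

\begin{rem}\label{sharp}
Property (2) fails at every $(a,b)\in\E$. Indeed, let $v=\ph(b)=\ph(c)$. By
Lemma~\ref{rec}, $\xi(v)\ge-1$, while $\xi\le\sup\xi-1<-1$ to the left of $v$. So $\xi$
jumps at $v$. The same lemma carries this jump along the orbit of $v$, which is infinite
and lies in $(b,c)\setminus\{1\}$. Over $J$ we have $A\cap\Omega=X_+$, so the boundary
of the attractor has infinitely many steps.
\end{rem}

\begin{rem}
Although we do not need this, Theorem~\ref{exc} lists all of $\E$. By a classical
theorem (see the survey \cite{AG}), if a binary sequence $\mathbf u$ is not eventually
periodic and all its shifts lie between $0\mathbf u$ and $1\mathbf u$, then
$\mathbf u$ is characteristic Sturmian. This means that $0\mathbf u$ is the digit
sequence of some $b_\theta$.
\end{rem}

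\end{document}
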